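\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\bs}[1]{\mathbf{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Summability or universality: a dichotomy for cellular automata on finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cellular automata that preserve a commutative monoid structure have automatic spacetime diagrams, while those that preserve a commutative semigroup structure can do anything. We prove a dichotomy that covers every equational theory, in every dimension. Either the endomorphic cellular automata over its finite models contain all cellular automata, or each of them is built from a cellular automaton on a commutative monoid by adding finite automata that travel along straight lines. The two cases are separated by one explicit algebraic condition. In the second case prediction is in NC, and the diagrams are $p$-automatic when the monoid involves a single prime $p$; this restriction cannot be removed. For idempotent algebras and for semigroups, automaticity is equivalent to the existence of Taylor terms.
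\end{abstract}

\section*{Introduction}

Pascal's triangle modulo a prime is self-similar because the rule that computes it respects an addition. How much algebra does this phenomenon need? G\"utschow, Nesme and Werner \cite{GNW} asked how far the structure on the alphabet can be weakened. Nesme \cite{Nesme} showed that commutative monoids are enough and that commutative semigroups are not. He also proposed to study the ``summable'' cellular automata, in which the influences of single cells can be isolated and then added up. Our aim is to find the border between these two behaviors among all algebraic structures.

An \emph{algebra} is a nonempty set with any family of finitary operations. A \emph{pseudovariety} is a class of finite algebras of one signature that is closed under subalgebras, finite products and homomorphic images. The finite models of any set of identities form one. A cellular automaton on a finite alphabet $X$ is a map
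\[
F:X^{\Z^d}\to X^{\Z^d},\qquad F(c)_x=f\bigl((c_{x+i})_{i\in I}\bigr),
\]
with $I\subseteq\Z^d$ finite and nonempty. When $X$ is an algebra, $F$ is \emph{endomorphic} if $f:X^I\to X$ is a homomorphism. This is the same as asking that $F$ be an endomorphism of $X^{\Z^d}$ \cite{ST,CMZ}. The following cases have been studied.

\begin{itemize}
\item Cyclic groups were treated by Willson \cite{Willson}, Takahashi \cite{Takahashi} and Allouche et al.\ \cite{Allouche}, and automatic initial configurations by Rowland and Yassawi \cite{RY}.
\item Abelian groups were treated in \cite{GNW}, and commutative monoids in \cite{Nesme}, with proofs for $d=1$.
\item Salo and T\"orm\"a \cite{ST} began the study of arbitrary varieties. They showed that when congruences of products split, as they do for lattices, a power of the automaton is eventually a product of shifts. They left open what other properties of a variety imply. See also \cite{CMZ}.
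\item Barto and Mottet \cite{BM} characterized the finite algebras that receive only polynomially many homomorphisms. This is the closest classification that we know. Its condition is not the one needed here, since some commutative monoids fail it.
\end{itemize}

We use the terminology of \cite{Nesme} for automaticity. A function on $\Z^n$ is \emph{$k$-automatic} if it is a function of some $e:\Z^n\to E$, with $E$ finite, such that $e(k\bs n+\bs s)$ is determined by $e(\bs n)$ and $\bs s\in\{0,\dots,k-1\}^n$. Partial functions are completed with a new symbol. For a finite nonempty set $A$ of bases, a function is \emph{$A$-automatic} if it is a function of a family of $k$-automatic ones, $k\in A$. It is \emph{$\varnothing$-automatic} if it takes finitely many values and its fibers are semilinear. A configuration is \emph{finite} if it is constant outside a finite set, and its \emph{spacetime diagram} is $(x,t)\mapsto F^t(c)_x$. For a finite monoid $M$, let $\pi(M)$ be the set of primes dividing the period of some element.

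A \emph{subautomaton} of $F$ is its restriction to a subalphabet closed under $f$. An equivalence relation $\theta$ compatible with $f$ gives a quotient $F/\theta$. The sets $X_0=X$, $X_{j+1}=f(X_j^I)$ decrease to a set $X_\infty$, on which $f$ is onto. We write $F_\infty$ for the subautomaton on $X_\infty$. Every configuration enters it within $|X|$ steps.

\begin{defi}
Let $M$ be a finite commutative monoid.
\begin{itemize}
\item $F$ is \emph{summable over $M$} if there are an endomorphic cellular automaton $G$ on $M$ and maps $\iota:X\to M$, $\kappa:M\to X$, applied cell by cell, with $F^t=\kappa\circ G^t\circ\iota$ for all $t\geq0$.
\item $F$ is a \emph{line extension} of $F/\theta$ if, for some $n\geq1$ and $v\in\Z^d$, the state $F^n(c)_0$ is determined by $c_v$ and the configuration $c/\theta$.
\item $F$ is \emph{tame over $M$} if there is a chain $\theta_0\subseteq\dots\subseteq\theta_m$ of compatible equivalence relations on $X_\infty$, starting from equality, such that each $F_\infty/\theta_l$ with $l<m$ is a line extension of $F_\infty/\theta_{l+1}$, and $F_\infty/\theta_m$ is summable over $M$.
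\end{itemize}
\end{defi}

A line extension adds finite automata that move along parallel lines of spacetime. They read the diagram of $F/\theta$, but they affect neither it nor each other.

The algebraic condition is the following. A \emph{box} in $Y^n$ is a product of $n$ subsets of $Y$, possibly empty.

\begin{defi}
A partial map $\lambda$ from an algebra $Y$ to $\{0,1\}$ is \emph{rectangular} if, for every term $T$, the domain of $\lambda\circ T$ is a box on which $\lambda\circ T$ depends on at most one variable. A \emph{wire} is a rectangular partial map that takes both values.
\end{defi}

\begin{thm}\label{thm:main}
Let $\K$ be a pseudovariety.
\begin{enumerate}
\item If some algebra of $\K$ has a wire, then every cellular automaton is isomorphic to a subautomaton of an endomorphic cellular automaton on an algebra of $\K$, with the same neighborhood. In particular, some of the latter are not tame.
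\item Otherwise, every endomorphic cellular automaton on an algebra $X$ of $\K$ is tame. For this it is enough that no subalgebra of $X^3$ have a wire.
\end{enumerate}
\end{thm}

In the first case, computing $F^t(c)_0$ from the cells on which it depends can be P-complete \cite{NW}. The second case is very different.

\begin{thm}\label{thm:diagrams}
Let $F$ be tame over $M$.
\begin{enumerate}
\item The state $F^t(c)_0$ can be computed in $\mathrm{NC}$, with $t$ given in unary.
\item If $\pi(M)\subseteq\{p\}$ for a prime $p$, every $p$-automatic configuration has a $p$-automatic spacetime diagram.
\item If $F_\infty$ is summable over $M$, every $\varnothing$-automatic configuration, and in particular every finite one, has a $\pi(M)$-automatic spacetime diagram.
\end{enumerate}
\end{thm}

The classical structures need no line extension. A \emph{Taylor term} of $X$ is a term $T$ with $T(x,\dots,x)=x$ such that, for each $i$, $X$ satisfies an identity $T(u_1,\dots,u_n)=T(v_1,\dots,v_n)$ with all $u_j,v_j\in\{x,y\}$ and $u_i\neq v_i$. Finite groups, rings, quasigroups, lattices and semilattices all have one.

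\begin{thm}\label{thm:taylor}
Suppose that the finite algebra $X$ has a Taylor term, or a binary operation with an identity element. For every endomorphic $F$ on $X$, the automaton $F_\infty$ is summable over a monoid $M$ such that the primes in $\pi(M)$ are at most $|X|$.
\end{thm}

In general, line extensions do occur, and the hypothesis on primes in Theorem~\ref{thm:diagrams} is needed.

\begin{thm}\label{thm:sharp}
There is a pseudovariety without wires, and a one-dimensional endomorphic cellular automaton on one of its algebras, such that the diagram of some finite configuration is not $A$-automatic for any finite $A$.
\end{thm}

\begin{cor}\label{cor:exact}
Let $\K$ be a pseudovariety of idempotent algebras, or of semigroups. The following are equivalent.
\begin{enumerate}
\item For every endomorphic cellular automaton on an algebra of $\K$, the diagram of every finite configuration is $A$-automatic for some finite $A$.
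\item No algebra of $\K$ has a wire.
\item Every algebra of $\K$ has a Taylor term.
\end{enumerate}
For semigroups, they hold exactly when $\K$ consists of semilattices of groups.
\end{cor}

For idempotent algebras, this is the border that separates tractable from NP-complete constraint satisfaction problems \cite{Bulatov,Zhuk}. We do not use that theory.

Section~\ref{sec:wires} proves the first half of Theorem~\ref{thm:main}. Section~\ref{sec:thin} attaches to every finite algebra a congruence, made of what we call thin pairs. Section~\ref{sec:summable} shows that the quotient by this congruence is summable, which gives Theorem~\ref{thm:taylor}. Section~\ref{sec:line} shows that each step inside the congruence yields a line extension or a wire, which completes Theorem~\ref{thm:main}. Sections~\ref{sec:diagrams} and~\ref{sec:primes} prove the remaining statements.

\section{Wires}\label{sec:wires}

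\subsection{First Example}

Add to a set $S$ an element $\bot$, and let every product be $\bot$. Any rule on $S$ becomes a homomorphism of this semigroup once we decide that it returns $\bot$ whenever it sees $\bot$. This is Nesme's argument against semigroups \cite{Nesme}. Here any map from $S$ onto $\{0,1\}$ is a wire.

In general a wire may pass through the operations, but only through one argument at a time, and each argument decides on its own whether to cut it. The notion is related to strong abelianness and rectangulation \cite{HM,KK}. We extend the example by keeping one copy of $S$ for each rectangular map.

\subsection{General Case}

\begin{prop}\label{prop:universal}
Let $Y$ be a finite algebra with a wire $\lambda$, and let $g:S^I\to S$ be any map, with $S$ finite. There are a homomorphic image $Z$ of a finite power of $Y$, a homomorphism $f:Z^I\to Z$ and an injection $S\to Z$ that carries $g$ to a restriction of $f$.
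\end{prop}

\begin{proof}
Let $R$ be the finite set of rectangular partial maps on $Y$. For each operation $o$ of arity $n\geq1$ and each $r\in R$, we can choose $r_1,\dots,r_n\in R$ and an index $i$ such that
\begin{quote}
$r(o(y_1,\dots,y_n))$ is defined if and only if all the $r_j(y_j)$ are, and it then equals $r_i(y_i)$.
\end{quote}
If the domain of $r\circ o$ is empty, take empty maps. Otherwise pick a point of this box, and obtain $r_j$ by letting its $j$-th coordinate vary. This map is rectangular, because $r_j\circ T$ is obtained by fixing variables in $r\circ T'$ for another term $T'$.

Let $\hat S=S\sqcup\{\top,\bot\}$. We make $\hat Z=\hat S^R$ an algebra by setting
\[
o(z_1,\dots,z_n)(r)=
\begin{cases}
\bot&\text{if $z_j(r_j)=\bot$ for some $j$,}\\
z_i(r_i)&\text{otherwise.}
\end{cases}
\]
A constant symbol takes the value $\top$ at $r$ if $r$ is defined at that constant of $Y$, and $\bot$ otherwise. Extend $g$ to $\hat g:\hat S^I\to\hat S$ as follows: return $\bot$ if some argument is $\bot$, and otherwise return $\top$ if some argument is $\top$. Let $f:\hat Z^I\to\hat Z$ apply $\hat g$ at each $r$. The displayed formula shows that $f$ is a homomorphism.

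Let $N$ be a finite nonempty set. Call $\Phi:\{0,1\}^N\to S\cup\{\top\}$ \emph{admissible} if it sends both constant tuples to $\top$. It defines a homomorphism $\varphi_\Phi:Y^N\to\hat Z$ by
\[
\varphi_\Phi(\bs y)(r)=
\begin{cases}
\Phi(r\circ\bs y)&\text{if $r$ is defined at every entry of $\bs y$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Let $Z$ be the union of the images of all these homomorphisms. It is closed under $f$: given $(N_k,\Phi_k)_{k\in I}$, use the disjoint union of the $N_k$ and the admissible map $\hat g((\Phi_k)_k)$.

Moreover $Z$ is a single image. Choose finitely many $(N_l,\Phi_l)$ whose images cover the finite set $Z$. Let $N=\prod_lN_l$, with projections $\mathrm{pr}_l$. A nonconstant function on $N$ factors through at most one projection. So there is an admissible $\Phi$ with $\Phi(\epsilon\circ\mathrm{pr}_l)=\Phi_l(\epsilon)$ for all $l$ and $\epsilon$. Then $\varphi_\Phi(\bs y\circ\mathrm{pr}_l)=\varphi_{\Phi_l}(\bs y)$, and $Z=\varphi_\Phi(Y^N)$.

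Finally pick $a_0,a_1\in Y$ with $\lambda(a_i)=i$. For $s\in S$, let $\Phi_s$ be the admissible map on $\{0,1\}^2$ that sends both nonconstant tuples to $s$, and let $z_s=\varphi_{\Phi_s}(a_0,a_1)$. At each $r$, the value $z_s(r)$ is $\bot$ for all $s$, or $\top$ for all $s$, or $s$ for all $s$. The last case occurs for $r=\lambda$. Hence $s\mapsto z_s$ is injective and $f((z_{s_k})_k)=z_{g((s_k)_k)}$.
\end{proof}

To finish the first half of Theorem~\ref{thm:main}, we check that no tame automaton contains the majority rule $H$ on $\{0,1\}$, with $I=\{-1,0,1\}$.

Suppose one does. Then $0$ and $1$ lie in $X_\infty$. If $\theta_m$ separates them, $H$ is summable. If not, some $\theta_l$ separates them while $\theta_{l+1}$ does not, and then some $H^n(c)_0$ depends on a single cell. In both cases, for arbitrarily large $t$, the state $H^t(c)_0$ is determined by the cells $x\geq0$ and by a function of the cells $x<0$ with a bounded number of values.

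Now take $i>0$ even and $j>0$ odd. Let $c_x$ be $0$ for $x\leq-i$, be $x\bmod2$ for $-i<x<j$, and be $1$ for $x\geq j$. The alternating zone loses one cell at each end at each step. So, for $t\geq i+j$, we have $H^t(c)_0=0$ if and only if $i<j$. Any two values of $i$ are distinguished by some $j$, which contradicts the bound.

\section{Thin Pairs}\label{sec:thin}

In this section and the next two, $X$ is a finite algebra. If $T(x,\bs y)$ is a term with a distinguished variable $x$, the maps $T(\cdot,\bs c):X\to X$ are its \emph{instances}, and $[T]$ is the set of them. Instances of terms are called \emph{polynomials}. We write $T\circ U$ for the result of substituting $U$ for $x$, after making the other variables disjoint. Thus $[T\circ U]=[T][U]$. Maps act on pairs coordinatewise. A map \emph{separates} $(a,b)$ if it takes different values at $a$ and $b$.

\begin{lemma}\label{lem:lift}
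Let $h:X^W\to X$ be a homomorphism and $T$ a term. Every family $(q_w)_{w\in W}$ in $[T]$ \emph{induces} some $q\in[T]$, in the sense that
\[
q(h(\bs x))=h\bigl((q_w(x_w))_w\bigr)\quad\text{for all $\bs x$.}
\]
If $h$ is onto, every $q\in[T]$ is induced by such a family.
\end{lemma}

\begin{proof}
The map $h$ commutes with $T$. For the first claim, apply $h$ to the parameters. For the second, choose preimages of the parameters.
\end{proof}

\subsection{Second Example}

If $X$ has a binary operation with an identity element $1$, a homomorphism $h:X^2\to X$ satisfies $h(x,y)=h(x,1)\cdot h(1,y)$. This is the first step of the Eckmann--Hilton argument \cite{EH}. It works because one polynomial, the identity map, can be computed through two different arguments of the same operation. In a finite algebra, the pigeonhole principle provides such polynomials as soon as there are many ways to go through a term.

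\subsection{General Case}

A \emph{path} is a word $\alpha=(o_1,i_1)\cdots(o_n,i_n)$, where $o_k$ is an operation and $i_k$ is one of its argument positions. It defines a term $T_\alpha$: the letter $(o,i)$ gives $o(y_1,\dots,x,\dots,y_m)$ with $x$ in position $i$, and concatenation gives composition. We write $[\alpha]$ for $[T_\alpha]$, and say that $\alpha$ separates a pair if some element of $[\alpha]$ does.

Two paths \emph{fork} if they have the forms $\beta(o,i)\gamma$ and $\beta(o,i')\gamma'$ with $i\neq i'$. A \emph{fan} is a finite set of pairwise forking paths. For instance, the paths from the root of a term to the occurrences of its variables form a fan.

\begin{defi}
A pair $(a,b)\in X^2$ is \emph{thin} if the fans made of paths that separate it have bounded size. We write $\tau$ for the set of thin pairs. A polynomial is \emph{mobile} if it lies in $[\alpha]$ for two forking paths $\alpha,\alpha'$ such that $[\alpha]=[\alpha']$.
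\end{defi}

\begin{lemma}\label{lem:thin}
The relation $\tau$ is a congruence, and it is compatible with every surjective homomorphism $f:X^I\to X$. Every pair outside $\tau$ is separated by a mobile polynomial. Thin pairs remain thin in quotients of $X$.
\end{lemma}

\begin{proof}
A path that separates $(a,c)$ separates $(a,b)$ or $(b,c)$, so $\tau$ is an equivalence relation. Let $\sigma$ be a pair and $r\in[\gamma]$. If $\alpha$ separates $r\sigma$, then $\alpha\gamma$ separates $\sigma$. Appending $\gamma$ preserves fans, so $\tau$ is a congruence.

Let $Q$ be obtained from $f$ by fixing all arguments but one. By Lemma~\ref{lem:lift}, for $q\in[\alpha]$ we have $qQ=Q'q'$ with $q'\in[\alpha]$ and some map $Q'$. So a path that separates $Q\sigma$ separates $\sigma$, and $\tau$ is compatible with $f$.

There are finitely many subsets of $X^X$, so any large enough fan contains two paths with $[\alpha]=[\alpha']$. This gives the second claim. For the third, a path that separates the image of a pair in a quotient separates the pair.
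\end{proof}

\begin{lemma}\label{lem:narrow}
Let $\Theta$ be a nonempty set of thin pairs with distinct entries. There is a path $\omega$ that separates some pair of $\Theta$ and has the following property. For every term $T$ and all variables $z$ of $T$ but at most one, no map $q\circ T$ with $q\in[\omega]$ changes its value when $z$ is switched between the two entries of a pair of $\Theta$.
\end{lemma}

\begin{proof}
Consider the fans in which every path separates some pair of $\Theta$. Their sizes are bounded, and the empty path alone forms one. Take one of maximal size, and let $\omega$ be any of its paths. If $\gamma$ and $\gamma'$ fork, then $\omega\gamma$ and $\omega\gamma'$ cannot both separate a pair of $\Theta$. Otherwise, replacing $\omega$ by these two paths would enlarge the fan.

So at most one occurrence of a variable in $T$ has a path $\gamma$ such that $\omega\gamma$ separates a pair of $\Theta$. Any variable that does not stand at this occurrence can be switched, one occurrence at a time, without changing $q\circ T$.
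\end{proof}

\begin{lemma}\label{lem:nothin}
If $X$ has a Taylor term, or a binary operation with an identity element, then $\tau$ is equality.
\end{lemma}

\begin{proof}
Suppose that $(a,b)$ is thin and $a\neq b$. Apply Lemma~\ref{lem:narrow} to $\Theta=\{(a,b)\}$, and take $q\in[\omega]$ with $q(a)\neq q(b)$. If $T$ is a Taylor term, then $q\circ T$ depends on at most one variable $x_i$ on $\{a,b\}^n$. By idempotence it equals $q(x_i)$ there, and this contradicts the $i$-th identity. If $1$ is an identity element, then $q(a\cdot1)\neq q(b\cdot1)$ and $q(1\cdot a)\neq q(1\cdot b)$, which contradicts Lemma~\ref{lem:narrow}.
\end{proof}

\section{The Summable Quotient}\label{sec:summable}

Let $\phi$ be a function on $X^W$, with $W$ finite, and let $V\subseteq W$. For $\bs x,\bs x'\in X^V$, write $\bs x\sim_V\bs x'$ if $\phi(\bs x,\bs y)=\phi(\bs x',\bs y)$ for all $\bs y\in X^{W\setminus V}$. We say that $\phi$ has \emph{width} at most $K$ if every relation $\sim_V$ has at most $K$ classes.

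\begin{lemma}\label{lem:width}
If $h:X^W\to X$ is a surjective homomorphism and $q$ is mobile, then $q\circ h$ has width at most $|X|$.
\end{lemma}

\begin{proof}
Let $q\in[\alpha]=[\alpha']$, with $\alpha=\beta(o,i)\gamma$, $\alpha'=\beta(o,i')\gamma'$ and $i\neq i'$. Let $(q_w)$ be a family in $[\alpha]$ that induces $q$, and let $V\subseteq W$. Use $\alpha$ to write $q_w$ when $w\in V$, and $\alpha'$ when $w\notin V$. We get
\[
q_w(x_w)=b_w\bigl(o(z_{w,1},\dots,z_{w,n})\bigr),\qquad b_w\in[\beta].
\]
Here all the $z_{w,k}$ are constants, except that $z_{w,i}$ is a function of $x_w$ when $w\in V$, and $z_{w,i'}$ is a function of $x_w$ when $w\notin V$. If $b$ is induced by $(b_w)$ and $z_k=h((z_{w,k})_w)$, then $q(h(\bs x))=b(o(z_1,\dots,z_n))$. The coordinates in $V$ only enter through $z_i$, and $z_i$ depends on no others. So $z_i$ determines the class of $\bs x|_V$.
\end{proof}

Two coordinates are \emph{twins} for $\phi$ if exchanging them preserves $\phi$. This is an equivalence relation. Let $C_K$ be the quotient of $(\N,+)$ that identifies $K$ with $K+K!$. For Boolean functions, the next lemma is essentially Szegedy's theorem on bounded symmetric communication complexity \cite{Szegedy}. We include a proof for arbitrary alphabets.

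\begin{lemma}\label{lem:szegedy}
If $\phi$ has width at most $K$, its number of twin classes is bounded in terms of $K$ and $|X|$. Moreover $\phi(\bs x)$ depends only on the number of occurrences of each letter in each twin class, read in $C_K$.
\end{lemma}

\begin{proof}
Order $W$, and suppose that it contains a very large set of pairwise non-twin coordinates. For $i<j$ in this set, choose an input $\bs x^{ij}$ on which exchanging $i$ and $j$ changes $\phi$. Color the pairs $i<j$ by $(x^{ij}_i,x^{ij}_j)$, the triples $i<j<k$ by $(x^{jk}_i,x^{ik}_j,x^{ij}_k)$, and the $(K+1)$-subsets $V$ by the relation $\sim_V$ on $X^{K+1}$.

By Ramsey's theorem there is a homogeneous set $H$ of size $6K+5$. For suitable $i<j$ in $H$, the input $\bs x^{ij}$ reads on $H$
\[
\mathsf l^{2K+1}\,a\,\mathsf m^{2K+1}\,b\,\mathsf r^{2K+1},
\]
with $a$ at $i$ and $b$ at $j$. There is also a single relation $\sim$ on $X^{K+1}$, with at most $K$ classes, such that any scattered subword of length $K+1$ on $H$ can be replaced by an equivalent one without changing $\phi$.

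Two of the words $\mathsf l^s\mathsf m^{K+1-s}$ are equivalent. Using this repeatedly, with letters $\mathsf m$ from the middle block, we turn at least the last $K$ letters $\mathsf l$ into $\mathsf m$. Likewise we turn at least the first $K$ letters $\mathsf r$ into $\mathsf m$. These moves do not involve $i$ or $j$, so they also apply to the input in which $a$ and $b$ are exchanged.

Two of the words $\mathsf m^sa\,\mathsf m^{K-s}$ are equivalent too. So $a$ can trade places with a letter $\mathsf m$, provided there are $K$ letters $\mathsf m$ before, between and after the two positions. The same holds for $b$. Move $a$ to the center of the middle block, then $b$ to $i$, then $a$ to $j$. We have exchanged $a$ and $b$ without changing $\phi$, a contradiction.

For the second claim, fix a twin class with at least $K$ elements, and letters $a\neq b$. On $K$ of its coordinates, two of the words $a^sb^{K-s}$ are equivalent, and their exponents differ by a divisor of $K!$. So $K!$ letters $b$ can be changed into $a$ whenever the class contains at least $K$ of each, both before and after the change. Such changes connect any two vectors of counts that have the same sum and the same image in $C_K^X$.
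\end{proof}

We now unfold the cellular automaton into a tree. Define $f_t:X^{I^t}\to X$ by $f_0=\mathrm{id}$ and
\[
f_{t+1}(\bs x)=f\Bigl(\bigl(f_t((x_{iw})_{w\in I^t})\bigr)_{i\in I}\Bigr).
\]
If $s(w)\in\Z^d$ is the sum of the letters of the word $w$, then
\begin{equation}\label{eq:tree}
F^t(c)_x=f_t\bigl((c_{x+s(w)})_{w\in I^t}\bigr).
\end{equation}
Let $\Ss_w$ be the set of maps $X\to X$ obtained from $f_{|w|}$ by fixing all arguments except the one indexed by $w$. When $f$ is onto, so is every $f_t$, and $\Ss_{ww'}=\Ss_w\Ss_{w'}$.

\begin{prop}\label{prop:sum}
Let $f$ be onto, and let $q$ be a function on $X$ such that every $q\circ f_t$ has width at most $K$. There are a power $M$ of $C_K$, an endomorphic $G$ on $M$, and maps $\iota,\kappa$ such that $q\circ F^t=\kappa\circ G^t\circ\iota$ for all $t$.
\end{prop}

\begin{proof}
For distinct $w,w'\in I^t$, let $\Ss_{w,w'}$ be the set of binary maps obtained from $f_t$ by fixing the other arguments. Since $f$ is onto, $\Ss_{iw,iw'}=\Ss_i\Ss_{w,w'}$. For $i\neq i'$, the set $\Ss_{iw,i'w'}$ is determined by $i$, $i'$, $\Ss_w$ and $\Ss_{w'}$. So a finite automaton reading the pair $(w,w')$ from right to left computes $\Ss_{w,w'}$. It therefore decides whether $w$ and $w'$ are twins for $q\circ f_t$.

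Number the twin classes in $I^t$ in the lexicographic order of their least elements. By Lemma~\ref{lem:szegedy}, boundedly many numbers are used. The set of words with a given number is first-order definable from the twin relation and the lexicographic order on words of equal length, so it is regular. Hence there is a finite deterministic automaton, with state set $E$, whose state $\epsilon(w)$ determines the number of $w$. We let it read from right to left, so that $\epsilon(iw)=i\cdot\epsilon(w)$.

Let $M=C_K^{E\times X}$, with basis $(u_{\epsilon,a})$, and let $g_i$ be its endomorphism $u_{\epsilon,a}\mapsto u_{i\cdot\epsilon,a}$. For $\bs x\in X^{I^t}$, put $\mu(\bs x)=\sum_wu_{\epsilon(w),x_w}$. For each fixed $t$, Lemma~\ref{lem:szegedy} says that $\mu(\bs x)$ determines $q(f_t(\bs x))$.

It remains to remove the dependence on $t$. Let $R_t=\{(\mu(\bs x),f_t(\bs x)):\bs x\in X^{I^t}\}$. Then
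\[
R_{t+1}=\Bigl\{\Bigl(\sum_ig_i(\mu_i),\,f((a_i)_i)\Bigr):(\mu_i,a_i)\in R_t\text{ for all }i\Bigr\},
\]
so the sequence $(R_t)$ is eventually periodic. Enlarge the automaton with a finite clock that records $R_{|w|}$, and redefine $M$, $g_i$ and $\mu$ accordingly. The new $\mu(\bs x)$ is nonzero, so it reveals $R_t$, and it determines the old $\mu(\bs x)$. Thus $q(f_t(\bs x))=\kappa(\mu(\bs x))$ for a single map $\kappa$.

Set $G(m)_x=\sum_ig_i(m_{x+i})$ and $\iota(a)=u_{\epsilon_0,a}$, where $\epsilon_0$ is the initial state. Then $G^t(\iota c)_x=\mu((c_{x+s(w)})_w)$, and (\ref{eq:tree}) concludes.
\end{proof}

\begin{prop}\label{prop:top}
If $f:X^I\to X$ is a surjective homomorphism, then $F/\tau$ is summable over a power of $C_{|X|}$.
\end{prop}

\begin{proof}
Each $f_t$ is a surjective homomorphism. By Lemma~\ref{lem:width}, Proposition~\ref{prop:sum} applies to every mobile polynomial $q$, with $K=|X|$. Take the product of the resulting automata. By Lemma~\ref{lem:thin}, the values $q(a)$ determine the class $a/\tau$. It only remains to precompose $\iota$ with a section of $X\to X/\tau$.
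\end{proof}

Theorem~\ref{thm:taylor} follows. Indeed, $X_\infty$ is a homomorphic image of a power of $X$, so it inherits the Taylor term or the existence of an identity element. Its thin congruence is trivial by Lemma~\ref{lem:nothin}, and Proposition~\ref{prop:top} applies to $F_\infty$.

\section{A Line or a Wire}\label{sec:line}

This section contains the main step.

\begin{prop}\label{prop:key}
Let $f:X^I\to X$ be a surjective homomorphism. Let $\theta$ be minimal among the congruences of $X$ that are compatible with $f$ and differ from equality, and suppose that $\theta\subseteq\tau$. Then $F$ is a line extension of $F/\theta$, or some subalgebra of $X^3$ has a wire.
\end{prop}

We first show that, unless $F$ is a line extension, some pair can cross the tree $f_t$ from two leaves that look alike. We then use these two leaves to show that parameters can be mixed. This mixing property produces the boxes that a wire requires.

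Let $\Delta$ be the diagonal of $X^2$. We identify $a\in X$ with $(a,a)$.

\subsection{Two Leaves That Look Alike}

\begin{lemma}\label{lem:leaves}
If $F$ is not a line extension of $F/\theta$, there are a set $C\subseteq\theta\setminus\Delta$, a pair $\sigma_0\in C$, and distinct words $w_1,w_2$ of equal length, such that:
\begin{enumerate}
\item for every $\sigma\in C$, the set of images of $\sigma$ under polynomials is $C\cup\Delta$;
\item $\Ss_{w_1}=\Ss_{w_2}$, and some map in this set fixes $\sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following graph on $\theta\setminus\Delta$. For each polynomial $q$ there is an edge $\sigma\to q\sigma$, labeled by the empty word. For each $Q\in\Ss_i$ there is an edge $\sigma\to Q\sigma$, labeled by $i$. Edges that would end in $\Delta$ are omitted. The label of a walk is read from its last edge to its first. By Lemma~\ref{lem:lift}, $[T]\Ss_w\subseteq\Ss_w[T]$ for every term $T$. So a walk labeled $w$ goes from $\sigma$ to a pair $Qq\sigma$, with $Q\in\Ss_w$ and $q$ a polynomial.

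Let $\Sigma$ be a strongly connected component that no edge leaves. The equivalence relation generated by $\Sigma$ is preserved by all polynomials and all $\Ss_i$. By minimality it is $\theta$. Call a word $w$ \emph{live} if some map in $\Ss_w$ separates a pair of $\theta$. That map then separates a pair of $\Sigma$, so $w$ labels a walk in $\Sigma$. If no letter is live, $F(c)$ is determined by $c/\theta$, and $F$ is a line extension. So some letter is live.

Suppose that, for some $\sigma\in\Sigma$, the labels of the walks in $\Sigma$ that end at $\sigma$ are pairwise comparable in the prefix order. There is a closed walk at $\sigma$ with a nonempty label $u$, so all these labels are prefixes of $uuu\cdots$. By strong connectivity, every live word is a factor of $uuu\cdots$. The live words of length $|u|$ are then cyclic shifts of $u$, and they all satisfy $s(w)=s(u)$. By (\ref{eq:tree}), $F^{|u|}(c)_0$ is determined by $c_{s(u)}$ and $c/\theta$, contrary to our hypothesis.

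So every $\sigma\in\Sigma$ is the end of two walks in $\Sigma$ with incomparable labels. Extending them backwards, we may take them closed.

Let $C\subseteq\Sigma$ be a strongly connected component of the graph of edges with empty label, chosen so that no such edge leaves it. It satisfies the first claim. A closed walk at $\sigma\in C$ labeled $u$ gives $\sigma=Qq\sigma$ with $Q\in\Ss_u$. Here $q\sigma\notin\Delta$, so $q\sigma\in C$. Thus each $\sigma\in C$ lies in $\Ss_uC\cap\Ss_{u'}C$ for some incomparable words $u,u'$.

Preorder $C$ by setting $\rho\preceq\sigma$ when $\sigma\in\Ss_w\rho$ for some $w$, and let $\sigma_0$ be minimal. We have $\sigma_0\in\Ss_u\rho\cap\Ss_{u'}\rho'$ with $\rho,\rho'\in C$. By minimality, $\sigma_0\preceq\rho$ and $\sigma_0\preceq\rho'$. Hence $\sigma_0\in\Ss_{u_1}\sigma_0\cap\Ss_{u_2}\sigma_0$, where $u_1$ extends $u$ and $u_2$ extends $u'$. The words $u_1u_2$ and $u_2u_1$ are distinct and have the same length. Concatenating $n$ such blocks gives $2^n$ words $w$ of equal length with $\sigma_0\in\Ss_w\sigma_0$. For large $n$, two of them have the same set $\Ss_w$.
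\end{proof}

From now on we assume that $F$ is not a line extension of $F/\theta$, and we fix these data. Put $Y=C\cup\Delta$. As the set of polynomial images of $\sigma_0$, it is a subalgebra of $X^2$. Put $h=f_{|w_1|}$. For $k=1,2$, Lemma~\ref{lem:leaves} gives a tuple of pairs $\xi^k=(\xi^k_w)_w$ such that
\[
h(\xi^k)=\sigma_0,\qquad \xi^k_{w_k}=\sigma_0,\qquad \xi^k_w\in\Delta\ \text{ for }w\neq w_k.
\]

\subsection{Mixing Parameters}

A tuple $\bs c'$ is a \emph{mix} of $\bs c$ and $\tilde{\bs c}$ if $c'_l\in\{c_l,\tilde c_l\}$ for every $l$.

\begin{lemma}\label{lem:mix}
Let $T(x,\bs y)$ be a term, $\rho,\tilde\rho\in Y$, and $\bs c,\tilde{\bs c}$ tuples of elements of $X$. If $T(\rho,\bs c)=T(\tilde\rho,\tilde{\bs c})=\sigma_0$, then $T(\rho,\bs c')\notin\Delta$ for every mix $\bs c'$ of $\bs c$ and $\tilde{\bs c}$.
\end{lemma}

\begin{proof}
Write $\tilde\rho=r\sigma_0$, where $r$ is an instance of a term $U$. Let $\Rr=[T\circ U]$. It contains $q=T(\cdot,\tilde{\bs c})\circ r$, which fixes $\sigma_0$. The sets $\Rr^j\sigma_0$ therefore increase with $j$, and we fix $j$ with $\Rr^{j+1}\sigma_0=\Rr^j\sigma_0$.

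Let $(q_w)$ be a family in $\Rr^{j+1}$ that induces $q^{j+1}$ through $h$. Then $h((q_w\xi^2_w)_w)=\sigma_0$. Choose $b\in\Rr^j$ with $b\sigma_0=q_{w_2}\sigma_0$, and replace $q_{w_2}$ by $bq$. This does not change the tuple $(q_w\xi^2_w)_w$. Since $h(\xi^2)=\sigma_0$, the polynomial induced by the new family still fixes $\sigma_0$. Applying it to $h(\xi^1)=\sigma_0$, we obtain
\begin{equation}\label{eq:mix1}
h\bigl((q_w\xi^1_w)_w\bigr)=\sigma_0.
\end{equation}

Let $T^+(x,\bs y,\bs z)$ be the term $(T\circ U)^j\circ T$, where $\bs y$ holds the parameters of the innermost $T$ and $\bs z$ holds the others. For $w\neq w_1$ the pair $\xi^1_w$ is diagonal, so we can write
\[
q_w\xi^1_w=T^+(\zeta_w,\bs c_w,\bs d_w)
\]
with $\zeta_w\in\Delta$. Since $q_{w_2}=bq$, we can take $\bs c_{w_2}=\tilde{\bs c}$. For $w=w_1$, the pair $q_{w_1}\sigma_0$ lies in $\Rr^j\sigma_0=\Rr^jT(\rho,\bs c)$. So it has the same form, with $\zeta_{w_1}=\rho$ and $\bs c_{w_1}=\bs c$. As $h$ commutes with $T^+$, equation (\ref{eq:mix1}) becomes
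\begin{equation}\label{eq:mix2}
T^+\bigl(h((\zeta_w)_w),\,h((\bs c_w)_w),\,h((\bs d_w)_w)\bigr)=\sigma_0,
\end{equation}
where $h$ is applied to each parameter separately.

For each $l$, the element $h((c_{w,l})_w)$ lies in $\Ss_{w_1}c_l\cap\Ss_{w_2}\tilde c_l$. Since $\Ss_{w_1}=\Ss_{w_2}$, it lies in $\Ss_{w_1}c'_l$. So there are tuples $\bs c'_w$ with $\bs c'_{w_1}=\bs c'$ and $h((\bs c'_w)_w)=h((\bs c_w)_w)$. Substituting in (\ref{eq:mix2}) and commuting back gives
\[
h\Bigl(\bigl(T^+(\zeta_w,\bs c'_w,\bs d_w)\bigr)_w\Bigr)=\sigma_0\notin\Delta.
\]
All the arguments of $h$ are diagonal, except possibly the one at $w_1$. That one is therefore not diagonal. It is a polynomial image of $T(\rho,\bs c')$, so $T(\rho,\bs c')\notin\Delta$.
\end{proof}

\subsection{Construction of the Wire}

Apply Lemma~\ref{lem:narrow} to $\Theta=C$, to get a path $\omega$. For each term $P$ of the form $P'\circ T_\omega$, let
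\[
\Gamma_P=\{\sigma\in Y:\sigma_0\in[P]\sigma\}\subseteq C.
\]
Some $\Gamma_P$ is nonempty, because $\omega$ separates a pair of $C$, and every pair of $C$ has $\sigma_0$ as a polynomial image. Fix $P$ such that $\Gamma=\Gamma_P$ is as large as possible.

\begin{lemma}\label{lem:box}
For every term $T(x,y_1,\dots,y_n)$, the set $D=\{(\rho,\bs c)\in Y\times X^n:T(\rho,\bs c)\in\Gamma\}$ is a product $D_0\times D_1\times\dots\times D_n$.
\end{lemma}

\begin{proof}
It suffices to show that $(\rho,\bs c')\in D$ whenever $(\rho,\bs c)$ and $(\tilde\rho,\tilde{\bs c})$ are in $D$ and $\bs c'$ is a mix of $\bs c$ and $\tilde{\bs c}$.

We use a minimal set, in the manner of \cite{HM}. Let $e$ be a polynomial that fixes $\sigma_0$ and has an image of least size. Replacing it by a power, we may assume $e^2=e$.

Choose $b,\tilde b\in[P]$ with $bT(\rho,\bs c)=\tilde bT(\tilde\rho,\tilde{\bs c})=\sigma_0$. The maps $ebT(\cdot,\bs c)$ and $e\tilde bT(\cdot,\tilde{\bs c})$ are instances of one term, so Lemma~\ref{lem:mix} gives $ebT(\rho,\bs c')\notin\Delta$. Write $\rho=r\sigma_0$ with $r$ a polynomial, and put
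\[
q=e\circ b\circ T(\cdot,\bs c)\circ r\circ e,\qquad q'=e\circ b\circ T(\cdot,\bs c')\circ r\circ e.
\]
Then $q\sigma_0=\sigma_0$ and $q'\sigma_0\in C$. Some polynomial sends $q'\sigma_0$ back to $\sigma_0$, so the choice of $e$ gives $|q'(X)|\geq|e(X)|$. Hence $q'$ permutes $e(X)$, and $q'^N=e$ for some $N\geq1$.

The maps $q^{N-1}e$ and $q'^{N-1}e$ are instances of one term $P_1$. The first fixes $\sigma_0$, so $\Gamma_{P_1\circ P}\supseteq\Gamma$. The second sends $bT(\rho,\bs c')$ to $q'^N\sigma_0=\sigma_0$, so $T(\rho,\bs c')\in\Gamma_{P_1\circ P}$. By maximality $\Gamma_{P_1\circ P}=\Gamma$, and thus $(\rho,\bs c')\in D$.
\end{proof}

We can now prove Proposition~\ref{prop:key}. Consider the subalgebra
\[
Y'=\{(a,b,c)\in X^3:(a,b)\in Y\text{ and }(a,c)\in Y\}.
\]
Set $\lambda(a,b,c)=0$ if $(a,b)\in\Gamma$ and $(a,c)\notin\Gamma$. Set $\lambda(a,b,c)=1$ if $(a,c)\in\Gamma$ and $(a,b)\notin\Gamma$. Leave $\lambda$ undefined elsewhere. For $(a,b)\in\Gamma$ we have $\lambda(a,b,a)=0$ and $\lambda(a,a,b)=1$.

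Let $T$ be a term. Name its variables $x,y_1,\dots,y_n$ so that the exceptional variable of Lemma~\ref{lem:narrow}, if there is one, is $x$. Let $(a_i,b_i)\in Y$ for $0\leq i\leq n$. By that lemma, every map in $[\omega]$ takes the same value at the two pairs
\[
T\bigl((a_0,b_0),(a_1,b_1),\dots,(a_n,b_n)\bigr)\quad\text{and}\quad T\bigl((a_0,b_0),a_1,\dots,a_n\bigr).
\]
So does every map in $[P]$. By Lemma~\ref{lem:box}, the first pair is therefore in $\Gamma$ if and only if $(a_0,b_0)\in D_0$ and $a_i\in D_i$ for all $i\geq1$.

It follows that $\lambda\circ T$ is defined at $((a_i,b_i,c_i))_i$ exactly when $a_i\in D_i$ for all $i\geq1$ and just one of $(a_0,b_0)$, $(a_0,c_0)$ is in $D_0$. This domain is a box, and the value depends only on $(a_0,b_0,c_0)$. So $\lambda$ is a wire, and Proposition~\ref{prop:key} is proved.

\subsection{End of the Proof of Theorem~\ref{thm:main}}

Let $F$ be endomorphic on $X$, and suppose that no subalgebra of $X^3$ has a wire. The set $X_\infty$ is a subalgebra on which $f$ is onto. Let $\tau$ be its thin congruence. Take a maximal chain $\theta_0\subset\dots\subset\theta_m$ of congruences compatible with $f$, from equality to $\tau$. The quotient $F_\infty/\tau$ is summable by Proposition~\ref{prop:top}.

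For $l<m$, the congruence $\theta_{l+1}/\theta_l$ of $X_\infty/\theta_l$ is minimal among the nontrivial ones compatible with $f$, and it consists of thin pairs by Lemma~\ref{lem:thin}. A wire on a subalgebra of $(X_\infty/\theta_l)^3$ would pull back to a wire on a subalgebra of $X^3$. So Proposition~\ref{prop:key} shows that $F_\infty/\theta_l$ is a line extension of $F_\infty/\theta_{l+1}$. Hence $F$ is tame.

\section{Spacetime Diagrams}\label{sec:diagrams}

This section proves Theorem~\ref{thm:diagrams}. We use three classical facts.
\begin{itemize}
\item The semilinear sets are the sets definable in $(\Z,+,<)$. They are $k$-automatic for every $k$, and they include the images of regular languages under morphisms to $\Z^n$.
\item The $k$-automatic relations are closed under first-order definitions that use $+$ and $<$ \cite{BHMV}. They are also closed under counting a finite set of witnesses modulo a fixed integer \cite{KRS}.
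\item If $P,Q\in\Z[z_1,\dots,z_n]$ and $Q(0)=1$, the coefficients of $P/Q$ modulo $p^e$ form a $p$-automatic array \cite{DL}.
\end{itemize}
Finitely many steps of a cellular automaton are first-order definable, so we may assume $F=F_\infty$.

\subsection{Summable Automata}

We count paths of computation, as in \cite{Nesme}. Write the automaton on $M$ as $G(m)_x=\sum_ig_i(m_{x+i})$, and let $g_w$ be the composite of the $g_i$ along $w$. For an endomorphism $g$ of $M$ and $a\in M$, let
\[
N_{g,a}(x,t)=\#\{w\in I^t:g_w=g\text{ and }m_{x+s(w)}=a\}.
\]
Then $G^t(m)_x=\sum_{g,a}N_{g,a}(x,t)\,g(a)$. This sum is determined by finitely many conditions $N_{g,a}\geq k$ and by the residues of the $N_{g,a}$ modulo fixed powers of the primes in $\pi(M)$.

The $k$-tuples of distinct words $w_1,\dots,w_k$ of equal length with all $g_{w_l}=g$ form a regular language over $I^k$. So the corresponding tuples $(s(w_1),\dots,s(w_k),|w_1|)$ form a semilinear set. The condition $N_{g,a}(x,t)\geq k$ is therefore first-order definable from $m$.

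Translating $I$ only shears the diagram, so we may assume $I\subseteq\N^d$. By the transfer matrix method, the numbers
\[
n_g(y,t)=\#\{w\in I^t:g_w=g\text{ and }s(w)=y\}
\]
are the coefficients of a rational series of the above form. They are thus $p$-automatic modulo $p^e$. Now $N_{g,a}(x,t)$ is the sum of the $n_g(y,t)$ over those $y$ with $m_{x+y}=a$. By modular counting, it is $p$-automatic modulo $p^e$ whenever $m$ is $p$-automatic.

This proves the third claim of Theorem~\ref{thm:diagrams}, and the second one for summable automata. The numbers $n_g(y,t)$ are coefficients in the $t$-th power of a fixed matrix of polynomials. Repeated squaring computes them in NC, which gives the first claim for summable automata.

\subsection{Line Extensions}

Let $F$ be a line extension of $F/\theta$, with parameters $n$ and $v$. We can write
\[
F^{n(j+1)}(c)_{x-(j+1)v}=\psi(x,j)\bigl(F^{nj}(c)_{x-jv}\bigr),
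\]
where the map $\psi(x,j)\in X^X$ is determined by a fixed window of $F^{nj}(c)/\theta$ around $x-(j+1)v$. Therefore
\begin{equation}\label{eq:product}
F^{nj}(c)_{x-jv}=\psi(x,j-1)\circ\dots\circ\psi(x,0)(c_x).
\end{equation}
The factors can be computed in parallel, and products in a finite monoid are in NC. The first claim of Theorem~\ref{thm:diagrams} follows by induction along the chain.

For the second claim, suppose that $c$ and the diagram of $c/\theta$ are $p$-automatic. Then so is $\psi$. We show that its running products are $p$-automatic too, adapting an argument of Dekking \cite{Dekking}. Let $\psi$ be a function of $e:\Z^{d+1}\to E$, where $e(px+r,pj+u)=\delta_{r,u}(e(x,j))$. For $j\geq0$ and $\phi:E\to X^X$, put
\[
\Pi(x,j)(\phi)=\phi(e(x,j-1))\circ\dots\circ\phi(e(x,0)).
\]
The function $\Pi$ takes finitely many values. With $\epsilon=e(x,j)$, we have
\[
\Pi(px+r,pj+u)(\phi)=\phi(\delta_{r,u-1}\epsilon)\circ\dots\circ\phi(\delta_{r,0}\epsilon)\circ\Pi(x,j)(\phi_r),
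\]
where $\phi_r(\epsilon')=\phi(\delta_{r,p-1}\epsilon')\circ\dots\circ\phi(\delta_{r,0}\epsilon')$. So the pair $(e,\Pi)$ satisfies the definition of $p$-automaticity.

By (\ref{eq:product}), the diagram of $c$ is $p$-automatic at the times divisible by $n$. The other rows are obtained from these by local rules. Induction along the chain completes the proof of Theorem~\ref{thm:diagrams}.

\section{Two Primes}\label{sec:primes}

\subsection{Theories Without Wires}

Let $\K_m$ be the class of finite algebras with constants $0$ and $1$, a binary operation $+$, and ternary operations $k_1,\dots,k_m$, that satisfy
\begin{align*}
k_1(1,0,u)=k_1(0,1,u)&=u,\\
k_{l+1}(1,0,u)=k_{l+1}(0,1,u)&=k_l(0,0,u)\qquad(1\leq l<m),\\
u+0=0+u&=k_m(0,0,u).
\end{align*}
None of them has a wire. Indeed, a fiber of a wire has boxes as preimages under all operations. If it contains $u$, it therefore contains $k_1(0,0,u),\dots,k_m(0,0,u)$ in turn, and finally $0+0$. The two fibers cannot both contain this element.

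Call \emph{cascade} a cellular automaton of the following kind. Its base layer is an endomorphic automaton on a finite commutative monoid $M$. It has $m$ further layers, with alphabets $S_1,\dots,S_m$. The new state of layer $l$ at $x$ depends on the state of this layer at a single cell $x+v_l$, and on the base and the layers $l+1,\dots,m$ near $x$.

\begin{prop}\label{prop:cascade}
Every cascade with $m$ further layers is a subautomaton of an endomorphic cellular automaton on an algebra of $\K_m$.
\end{prop}

\begin{proof}
Let $Z=M\times(\Z/2)^m\times\prod_l(S_l\sqcup\{\bot\})$, with elements $(\mu,\beta,s)$. The constants $0$ and $1$ have $\mu=0$, all $s_l=\bot$, and all $\beta_l$ equal to $0$ and $1$ respectively. The operation $+$ adds the components $\mu$ and $\beta$, and sets every $s_l$ to $\bot$. To compute $k_l(z,z',u)$, start from $u$ and set $s_1,\dots,s_{l-1}$ to $\bot$. Then set $s_l$ to $\bot$ as well, unless the bits $\beta_l$ of $z$ and $z'$ differ. The identities of $\K_m$ hold.

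Extend the rule of the cascade as follows. The bit $\beta_l$ is copied from the cell $x+v_l$. Layer $l$ becomes $\bot$ if it is $\bot$ at $x+v_l$. Otherwise it follows the given rule, reading any $\bot$ in another layer as a fixed default letter.

This rule preserves the constants and $+$. It commutes with $k_l$ on the components $\mu$, $\beta$ and $s_{l+1},\dots,s_m$, which $k_l$ copies from $u$, and on $s_1,\dots,s_{l-1}$, which $k_l$ erases. It also commutes with $k_l$ on $s_l$, because $s_l$ and $\beta_l$ are read from the same cell. The cascade is the subautomaton on the letters with $\beta=0$ and no $\bot$.
\end{proof}

\subsection{A Diagram That Is Not Automatic}

For $p=2,3$, consider the linear automaton on $\Z/p$ that multiplies a configuration, seen as a Laurent series in $z$, by $(1+z)^p/z$. Start it on $1-(p-1)z$. At time $n$, the origin holds
\[
\binom{pn}{n}-(p-1)\binom{pn}{n-1}=\frac{1}{(p-1)n+1}\binom{pn}{n}.
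\]
These are the Fuss--Catalan numbers, whose series satisfies $B=1+zB^p$. Modulo $p$ this reads $B(z)=1+zB(z^p)$. So the origin is nonzero exactly at the times $(p^a-1)/(p-1)$, $a\geq0$.

Take as base the product of these two automata with a motionless marker at the origin. Add three layers of signals, empty at first. A signal of speed $v$ created at $(x,t)$ occupies the cells $(x+vj,t+j)$ for $j\geq1$.
\begin{itemize}
\item A signal of speed $1$ is created at the origin at each time $n_1=2^a-1$.
\item A signal of speed $3$ is created at the origin at each time $n_2=(3^b-1)/2$.
\item A signal of speed $2$ is created wherever signals of the first two kinds occupy the same cell.
\end{itemize}
This is a cascade, started on a finite configuration.

The first two signals meet when $n_1<n_2$ and $n_1\equiv n_2\pmod2$, at the time $(3n_2-n_1)/2$. If $n_1\geq1$, the third signal then occupies the diagonal cell $(n,n)$ with $n=(3n_2+n_1)/2$. If $n_1=0$, it never occupies a diagonal cell. Let $D$ be the set of all $n$ such that $(n,n)$ carries a signal of speed $2$. Since $n_2\equiv b\pmod2$, we find
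\[
4D+5=\{9^i+2^j:i\geq1,\ j\geq2,\ 2^j<3^{2i-1}\}.
\]
By Proposition~\ref{prop:cascade}, Theorem~\ref{thm:sharp} follows from the next lemma.

\begin{lemma}
The set $D$ is not $A$-automatic for any finite $A$.
\end{lemma}

\begin{proof}
Suppose that the indicator function of $D$ is a function of maps $e_k:\Z\to E_k$, $k\in A$, as in the definition of $k$-automaticity. We may assume $2,3\in A$. Let $\mathcal P$ be the set of primes dividing an element of $A$, and let $\Z_p$ denote the $p$-adic integers.

We claim that the closure of $D$ in $\prod_{p\in\mathcal P}\Z_p$ has nonempty interior. The limit points of $(9^i)$ form the set $\{0\}\times H$, where $0\in\Z_3$ and $H$ is the closed subgroup of $\prod_{p\neq3}\Z_p^\times$ generated by $9$. This subgroup is open. Indeed, some power of $9$ lies in a product of pro-$p$ groups for distinct primes $p$, and it generates an open subgroup in each factor. In the same way, the limit points of $(2^j)$ form a set $\{0\}\times H'$, with $0\in\Z_2$ and $H'$ open. The sum of these two sets is open and lies in the closure of $4D+5$. This proves the claim. So the closure of $D$ contains a whole residue class, say $r_0$ modulo $Q_0$.

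Let $L\geq2$ and $Q=\prod_{k\in A}k^L$. For $y\in Q\Z$ and $0\leq r<L$, the value $e_k(y+r)$ is determined by $r$ and $e_k(y/k^L)$. Hence there are at most $K=\prod_k|E_k|$ different sets $(D-y)\cap[0,L)$ with $y\in Q\Z$. Each $r\in[0,L)$ with $r\equiv r_0\pmod{Q_0}$ is congruent modulo $Q$ to an element of $D$, so it belongs to one of these sets. Some interval of length $L$ therefore contains at least $(L/Q_0-1)/K$ elements of $D$.

On the other hand, suppose that $9^i+2^j$ lies in $[y,y+4L]$ and $2^j<9^i$. Then $9^i\in[y/2,y+4L]$. This leaves $O(\log L)$ choices for $i$, and then $O(\log L)$ choices for $j$, uniformly in $y$. So an interval of length $L$ contains $O(\log^2L)$ elements of $D$. For large $L$ this is a contradiction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:exact}}

The third condition implies the first by Theorems~\ref{thm:diagrams} and~\ref{thm:taylor}. The first implies the second by Theorem~\ref{thm:main}, applied to the cascade above.

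Assume the second. Then $\K$ contains no two-element algebra whose operations are projections or constants, since a bijection from such an algebra to $\{0,1\}$ is a wire. A finite idempotent algebra with no Taylor term generates a pseudovariety that contains a two-element algebra whose operations are projections \cite{Taylor}. This settles the idempotent case.

For semigroups, $\K$ avoids the null, left zero and right zero semigroups of order two. As is well known, its members are then semilattices of groups. In a finite semilattice of groups, choose $n$ such that every $x^n$ is idempotent, hence central. The term $T=xy^{2n-1}zu^n$ is idempotent and satisfies
\[
T(x,x,x,y)=T(x,y,y,x)=T(y,y,x,x)=xy^n,
\]
so it is a Taylor term. This proves the third condition, and also the last sentence of the corollary.

\section*{Conclusion}

We close with some remarks and questions.

\begin{itemize}
\item The criterion is decidable for the pseudovariety generated by a finite algebra of finite signature. A wire restricts to a subalgebra with two generators and pulls back along surjections, so it suffices to inspect the free algebra on two generators, which is finite. Its rectangular maps form the largest set $R$ of partial maps for which the choices at the start of the proof of Proposition~\ref{prop:universal} are possible.

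\item Theorem~\ref{thm:main} explains why additions keep appearing in this subject. Any equational structure strong enough to exclude universality forces a commutative monoid into the dynamics, whether or not the alphabet carries one, and leaves room for nothing else but line extensions. This gives a general source of the ``quasi-linear'' rules with fast prediction sought by Moore \cite{Moore}.

\item Among pseudovarieties without wires, we have not determined exactly which ones have only automatic diagrams. Theorem~\ref{thm:taylor}, Corollary~\ref{cor:exact} and Theorem~\ref{thm:sharp} show that both behaviors occur. By Theorem~\ref{thm:diagrams}, a failure requires both a line extension and two primes.

\item Proposition~\ref{prop:sum} assumes no algebraic structure, only that the unfolded rules $f_t$ have bounded width. Is it enough to assume that the maps $c\mapsto F^t(c)_0$ themselves have bounded width?
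\end{itemize}

\end{document}
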